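# Exact thresholds for decision avalanches in networks of interlocked boards

Claude

*Autonomous unpublished manuscript*

## Abstract

Corporate boards that share directors can pass decisions on to one another. Battiston, Weisbuch and Bonabeau simulated this process and concluded that an avalanche of identical decisions needs two ingredients: information about the decisions of interlocked boards, and a meeting schedule running outwards from a central board.

We solve their model on large random networks of $N$ boards, each with $n$ directors of whom about $d$ are shared. We find two distinct transitions.

A majority forms when $d$ exceeds an explicit threshold $D$, and its margin is then $1-D/d$. With a random schedule, $D\sim(\pi/32)\ln^2N$ for any fixed positive weight of the information, and $D$ is of order $\sqrt n\ln N$ without information. Neither ingredient is therefore necessary for an avalanche.

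The two ingredients determine instead whether the central board chooses which decision wins. We locate this second transition and obtain the probability of following the centre in closed form.

PACS: 89.75.-k; 89.65.-s

*Keywords*: directorate interlock, herd behaviour, majority dynamics, random graphs, phase transition.

## 1 Introduction

We give an asymptotically exact solution of a model for the spread of binary decisions among corporate boards. Shared directors are a documented channel for such decisions [3]. Battiston, Weisbuch and Bonabeau [1], building on their study of single boards [2], proposed two mechanisms.

- In Model 1, a shared director arrives at a meeting holding the decision of his previous board.
- In Model 2, the decisions of interlocked boards also act as a field on all directors throughout the meeting.

In their simulations, on networks of up to 277 boards, Model 2 produced an avalanche and Model 1, at realistic interlock, did not. Even in Model 2, boards had to meet in order of distance from the centre. Their observable was the fraction $P^+$ of boards that agree with the centre, averaged over runs. This average cannot distinguish a divided network from a nearly unanimous one whose choice varies from run to run. We compute both $P^+$ and the majority within a run.

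We know of no earlier analytical solution of this model, but related processes have been analysed. Hisakado and Mori [4] and Briend, Devroye and Lugosi [5] treat agents who follow the majority of a *fixed* number of predecessors. They reduce the dynamics to an urn, as we do, and find thresholds in the noise level. Makur, Mossel and Polyanskiy [6] treat layered networks of bounded in-degree.

Asynchronous majority dynamics [7] reaches the correct consensus on sparse connected random graphs when private signals have a fixed positive bias, as shown by Mohan and Prałat [8]. For unbiased opinions and synchronous updates, Goel and Sah [9] prove unanimity at mean degree $N^\varepsilon$ and above. Their dynamics differs from ours, and our results do not bear on it.

Unlike these works, we start from unbiased opinions and locate the critical *degree*, which is polylogarithmic in $N$. We obtain its leading constant and the size of the majority above it. The result seems to be new even for the plain rule of following the majority of earlier neighbours.

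We use three known ideas. The first is the Kesten–Stigum criterion for transmitting a bit along a tree [10, 11]. The second is that a weak bias can be spread in layers and then amplified by majorities [12]. The third is the martingale normalisation used for reinforced walks [13].

### 1.1 Building a solvable setting

There are $N$ boards of $n$ directors. Boards $k$ and $l$ share $J_{kl}$ directors, where the $J_{kl}$ are independent Poisson variables of mean $d/N$. A shared director sits on exactly two boards. The remaining directors sit on one.

Meetings follow [1]. At his first meeting a director starts from a fair coin $s_i=\pm1$. Later he starts from the decision of the last meeting he attended. At each step of a meeting of board $k$, a random director takes the opinion $\pm1$ with probability proportional to $e^{\pm\beta f}$, where

$$f=\frac1n\sum_i s_i+\alpha H,\qquad H=\sum_l J_{kl}b_l .$$

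Here $b_l$ is the latest decision of board $l$, or $0$ if it has not met. We end the meeting at the first unanimity, which is the decision.

Our $\alpha$ is the parameter $\alpha_2$ of [1], so $\alpha=0$ is Model 1. We set their lobby parameter $\alpha_1$ to zero. It acts only on pairs of boards with two or more shared directors, and on average there are only $O(d^2)$ such pairs.

Board 1 is the centre. It meets first and decides $+1$, and then every other board meets once. Let $M$ be the average decision at the end of this first month, so that $P^+=(1+\mathbb EM)/2$. Later months are treated in Section 6.

We let $N\to\infty$ with

$$\beta>2\ln2\ \text{ fixed},\qquad d/\ln N\to\infty,\qquad 3d\le n\le(\ln N)^A, \tag{1}$$

for some fixed $A$. The value used in [1] is $\beta=4$. The weight $\alpha\ge0$ may depend on $N$ in any way.

With high probability (w.h.p.) every board has $(1+o(1))d$ shared directors, so the seats suffice. To define the process in all cases, we let a board that inherits more than $n$ opinions from earlier meetings toss a coin.

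Our results are expressed through

$$\nu=\frac{\beta}{\beta-1},\qquad a=1+\nu n\alpha,\qquad 
D(\ell)=\frac{\ell}{a}\sqrt{\frac{\pi\nu n}{2}}+\frac{\pi}{8}\Big(1-\frac1{a^{2}}\Big)\ell^2 . \tag{2}$$

Below, $c$ and $C$ are positive constants. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $c\le x/y\le C$. The symbol $o_P(1)$ denotes a term that tends to zero in probability, and $x_+=\max(x,0)$.

## 2 Schedule 1: meetings in random order

In this section and the next, the order of the meetings is independent of the network.

### 2.1 Dynamics inside a board

A meeting is equivalent to a single vote with a random quorum.

**Lemma 1.** *Let a meeting start from opinions with sum $S^0$, and put $\phi=\beta\alpha H$. Its decision is distributed as $\operatorname{sign}(S^0+V)$, where $V$ takes the values $v=-(n-1),-(n-3),\dots,n-1$ with probabilities proportional to*

$$\binom{n-1}{(n-1-v)/2}^{-1}\exp\Big(-\frac{\beta v^2}{2n}+\phi v\Big). \tag{3}$$

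*Proof.* The number $j$ of positive opinions is a birth-and-death chain. The ratio of its downward to its upward probability at $j$ is

$$\frac{j}{n-j}\,e^{-2\beta(2j-n)/n-2\phi}.$$

The product of these ratios over $j=1,\dots,u$ is

$$\rho_u=\binom{n-1}{u}^{-1}e^{2\beta u(n-1-u)/n-2\phi u}.$$

By the gambler's ruin formula, the chain started at $j$ reaches $n$ before $0$ with probability $\sum_{u<j}\rho_u\big/\sum_{u<n}\rho_u$. Put $v=n-1-2u$. Then $\rho_u$ is proportional to (3), and $u<j$ is equivalent to $S^0+v>0$. ∎

In particular, the mean decision increases with $S^0$ and with $H$. Raising earlier decisions can therefore only raise later ones, in a suitable coupling.

Let $p$ be the law of $V$ at $\phi=0$, and put $\kappa=\beta/2-\ln2>0$. Uniformly over the values $v$ of the right parity,

$$p(v)\le \frac{C}{\sqrt n}e^{-\kappa v^2/n},\qquad 
p(v)=\sqrt{\frac{2(\beta-1)}{\pi n}}\Big(e^{-(\beta-1)v^2/2n}+o(1)\Big). \tag{4}$$

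To see this, use the standard bound [14, Ch. 10]

$$\binom{n-1}{u}\ge \frac{2^{n-1}e^{-(n-1)I(x)}}{\sqrt{2(n-1)}},\qquad I(x)=\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)}\le x^2\ln 2,$$

with $x=1-2u/(n-1)$. It bounds the weight (3) by $Ce^{-\kappa v^2/n}$ times its central value. For $v=O(\sqrt n)$, Stirling's formula gives the relative weight $(1+o(1))e^{-(\beta-1)v^2/2n}$. Normalising yields (4).

In the first month, the opinions that a board inherits have sum exactly $H$. We need two response functions:

- $g_k(h)$ is the mean decision of a board that inherits $k$ opinions with sum $h$;
- $q_k(j)$ is the mean decision when $j$ of the $k$ inherited opinions are $+1$ and the others are fair coins.

Both vanish for $k>n$. Define

$$s(k)^2=k+\frac{\nu n-k}{a^2},\qquad \psi(k)=\frac{\sqrt{2/\pi}}{s(k)} .$$

For $k\le n$ we have $k\le s(k)^2\le\nu n$.

**Lemma 2.** *Uniformly in $\alpha\ge0$, as $n\to\infty$:*

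*(a) $g_k(h)\sim\operatorname{erf}\big(ah/\sqrt{2(\nu n-k)}\big)$ for $1\le h\le k\le n$.*

*(b) $q_k(j)\asymp\operatorname{erf}\big(j/(\sqrt2\,s(k))\big)$ for $1\le j\le k\le n$, and the ratio tends to $1$ when $s(k)\to\infty$. In particular $q_k(1)\asymp\psi(k)$, and $q_k(1)\sim\psi(k)$ when $s(k)\to\infty$.*

*Proof.* (a) We have $g_k(h)=\mathbb E_\phi\operatorname{sign}(h+R+V)$, where $R$ is a sum of $n-k$ coins and $\phi=\beta\alpha h$. Note that $ah=h+\phi n/(\beta-1)$. Put $w^2=\nu n-k$ and $x=ah/\sqrt n$. Passing to subsequences, there are three cases.

- *$x$ has a finite positive limit.* By (4), $V$ is asymptotically normal on the scale $\sqrt n$, with mean $\phi n/(\beta-1)$ and variance $n/(\beta-1)$. So $h+R+V$ is asymptotically normal with mean $ah$ and variance $w^2$.

- *$x\to\infty$.* Reducing $h$ and $\phi$ lowers the expectation. Comparison with the first case shows that both sides tend to $1$.

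- *$x\to0$.* Expanding $e^{\phi V}$ with the help of (4) gives
$$g_k(h)=\mathbb P_0(|R+V|<h)+\phi\,\mathbb E_0[V\operatorname{sign}(h+R+V)]+O(x^2).$$
The interval $(-h,h)$ contains exactly $h$ points of the lattice carrying $R+V$. By (4) and the central limit theorem for $R$, each has probability $\sim\sqrt{2/\pi}/w$. By joint asymptotic normality and (4), the expectation is $\sim\sqrt{2/\pi}\,n/((\beta-1)w)$. The total is $\sim\sqrt{2/\pi}\,ah/w$.

(b) Now $H=j+R'$, where $R'$ is a sum of $k-j$ coins, and

$$q_k(j)=\sum_{h>0}g_k(h)\,[\mathbb P(H=h)-\mathbb P(H=-h)].$$

Every bracket is nonnegative, so the relative error in (a) carries over to the sum. With $\sigma^2=(\nu n-k)/a^2$ and $Z$ standard normal, we get

$$q_k(j)\sim\mathbb E\operatorname{sign}(H+\sigma Z)=\mathbb P(|R'+\sigma Z|<j).$$

Write $s^2=s(k)^2=k+\sigma^2$. If $s$ stays bounded, the term $h=k$ alone shows that $q_k(j)\ge c$. Suppose then that $s\to\infty$. If $j/s$ stays away from zero, the claim follows from the central limit theorem or from Chebyshev's inequality. If $j/s\to0$, there are two cases.

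- If $\sigma^2\ge k$, the central limit theorem for $R'$ shows that the density of $R'+\sigma Z$ on $(-j,j)$ is $\sim1/(s\sqrt{2\pi})$.
- If $\sigma^2<k$, condition on $Z$. The event then involves exactly $j$ lattice values of $R'$, each with probability $\sqrt{2/(\pi k)}\,(e^{-\sigma^2Z^2/2k}+o(1))$.

In both cases the probability is $\sim\sqrt{2/\pi}\,j/s$. ∎

Thus $a$ is the factor by which information multiplies the weight of a shared director.

### 2.2 Dynamics across the network

We reveal the interlocks of a board with earlier boards only when it meets. The following notion will cover both schedules.

A *stage* is a sequence of $T\le N$ meetings. Write $b_t$ for its decisions, $S_t=b_1+\dots+b_t$ and $\lambda_t=dt/N$. Given the past, board $t+1$ inherits $K=K^{\rm in}+K^{\rm out}$ independent opinions, of two kinds.

- $K^{\rm in}$ opinions have mean $S_t/t$. The number $K^{\rm in}$ is Poisson with mean $\lambda_t$.
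- $K^{\rm out}$ opinions have a mean $\mu$ fixed before the stage. The number $K^{\rm out}$ is independent of $K^{\rm in}$. It is Poisson with mean at most $2\ln N$, possibly conditioned to be positive, and its law is a prescribed function of $t$.

Put $\eta=|\mu|\max_t\mathbb EK^{\rm out}$ and $r_0=0$, and define

$$r_t=\frac dN\,\mathbb E\,q_{K+1}(1),\qquad u_t=\mathbb E[K^{\rm out}q_K(1)],\qquad \Pi_t=\prod_{i<t}(1+r_i),$$

$$U_t=\sum_{i<t}\frac{u_i}{\Pi_{i+1}},\qquad Y_t=\sum_{i<t}\frac{b_{i+1}-\mathbb E[b_{i+1}\mid\text{past}]}{\Pi_{i+1}} .$$

The amplification factor $\Pi_t$ is governed by $G(\lambda)=\int_0^\lambda\psi(y)\,dy$. Direct integration shows that **$D$ in (2) is the inverse function of $G$**. Since $s^2$ is affine with nonnegative coefficients,

$$G(\lambda)\le2\lambda\psi(\lambda),\qquad \frac{G(x\lambda)}{G(\lambda)}\ \text{lies between }\sqrt x\text{ and }x,\qquad G(\lambda)\le2\sqrt\lambda\ \ \text{for }\lambda\le n. \tag{5}$$

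**Lemma 3.** *(a) We have $\ln\Pi_t\le\min(\lambda_t,C\sqrt{\lambda_t})$ and*

$$\ln\Pi_t=(1+o(1))G(\lambda_t)+O(\ln^{3/4}N).$$

*If $K^{\rm out}\ge1$ almost surely, then $u_t\ge c/\sqrt n$.*

*(b) Fix $\varepsilon>0$, suppose $\eta\le N^{-\varepsilon}$, and let $\tau$ be the first $t$ with $|S_t|\ge N^{1-\varepsilon}$. With probability at least $1-1/N$, for all $t\le\min(\tau,T)$,*

$$S_t=\Pi_t(\mu U_t+Y_t+\Delta_t), \tag{6}$$

*where $|\mu U_t|\le T\eta$, $\ |Y_t|\le\sqrt T\ln N$ and $|\Delta_t|\le N^{-\varepsilon/2}(T\eta+\sqrt T)$.*

*Proof.* (a) Clearly $r_t\le d/N$. Lemma 2 also gives

$$r_t\le C\frac dN\,\mathbb E(K^{\rm in}+1)^{-1/2}\le C\frac dN\lambda_t^{-1/2}.$$

Summing gives the first bound, and shows that the times with $\lambda_t<\ln^{3/2}N$ contribute $O(\ln^{3/4}N)$. At later times $|K-\lambda_t|\le\lambda_t^{3/4}$ except with probability $O(e^{-c\sqrt{\lambda_t}})$. This is negligible compared with $\psi\ge c/\sqrt n$, so $r_t\sim(d/N)\psi(\lambda_t)$, and we sum again. The bound on $u_t$ follows from $q_k(1)\ge c/\sqrt n$ for $1\le k\le n$.

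(b) An opinion of mean $x$ equals $\operatorname{sign}x$ with probability $|x|$, in which case we call it *informative*. Otherwise it is a fair coin. With no informative opinion the mean decision is $0$, and with exactly one it is $\pm q_K(1)$. Given $K$ opinions with means $x_i$, the mean decision is therefore $q_K(1)\sum_ix_i$, with an error of at most $2\sum_{i\ne i'}|x_ix_{i'}|$.

Both counts satisfy $\mathbb E[X(X-1)]\le(\mathbb EX)^2$. Averaging over them gives

$$\mathbb E[b_{t+1}\mid\text{past}]=r_tS_t+u_t\mu+\epsilon_t,\qquad|\epsilon_t|\le2\big(d|S_t|/N+\eta\big)^2. \tag{7}$$

This is (6) with $\Delta_t=\sum_{i<t}\epsilon_i/\Pi_{i+1}$. The bound on $\mu U_t$ is immediate, and the bound on $Y_t$ is the maximal Azuma–Hoeffding inequality. For $t\le\tau$,

$$|\Delta_t|\le4d^2N^{-\varepsilon}\max_{i<t}|S_i|/\Pi_i+4T\eta^2 .$$

Induction on $t$ gives $|S_t|/\Pi_t\le2(T\eta+\sqrt T\ln N)$, and hence the bound on $\Delta_t$. ∎

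## 3 Results

**Theorem 1 (random schedule).** *Assume (1). If the order of meetings is independent of the network, then*

$$|M|=\Big(1-\frac{D(\frac12\ln N)}{d}\Big)_++o_P(1),\qquad P^+\to\frac12 .$$

The two models of [1] have the following thresholds:

$$\text{Model 1: }\ D=\sqrt{\frac{\pi\nu n}{8}}\,\ln N,\qquad\qquad \text{Model 2 with }\alpha>0\text{ fixed: }\ D\sim\frac{\pi}{32}\ln^2N .$$

The second constant depends on neither $\alpha$ nor $\beta$. Since $\alpha$ may grow arbitrarily fast, it also holds for the plain majority rule with ties broken by a coin.

The mechanism is as follows. Early boards create a random imbalance of size $N^{1/2+o(1)}$, and later boards multiply it by about $e^{G(\lambda_t)}$. It becomes macroscopic when $G(\lambda_t)$ reaches $\frac12\ln N$. Almost every board that meets afterwards joins the majority. We prove this in a form that also allows an initial bias.

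**Proposition 1.** *Consider a stage with $T=N-o(N)$ and a constant $\zeta\in(0,\frac12]$. Suppose that one of the following holds.*

*(I) $\zeta=\frac12$ and $\eta\le N^{-1/2+o(1)}$.*

*(II) $|\mu|=N^{-\zeta+o(1)}$, the product $|\mu|\sqrt N$ exceeds every power of $\ln N$, and $K^{\rm out}\ge1$ for the first $N/d$ boards.*

*Then $|S_T|/N=(1-D(\zeta\ln N)/d)_++o_P(1)$. Under (II) the same holds with $\operatorname{sign}(\mu)S_T$ in place of $|S_T|$.*

*Proof.* Put $t_c=ND(\zeta\ln N)/d$, so that $G(\lambda_{t_c})=\zeta\ln N$. Fix a small $\delta>0$, and then $\varepsilon>0$ much smaller than $\zeta\delta$. In both cases $\eta\le N^{-\zeta+o(1)}$.

*Step 1: no majority before $t_c$.* Let $t\le\min(\tau,T,(1-\delta)t_c)$. By (5) and Lemma 3,

$$|S_t|\le N^{\zeta\sqrt{1-\delta}+o(1)}N^{1-\zeta+o(1)}<N^{1-\varepsilon}.$$

So w.h.p. $\tau$ is not reached by time $\min(T,(1-\delta)t_c)$, and

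$$|S_T|\le N^{1-\varepsilon}+(T-(1-\delta)t_c)_+ .$$

This is the upper bound. For the lower bound we may assume $(1+4\delta)t_c\le T$, since otherwise the claimed margin is $O(\delta)$. Then (5) gives $\lambda_{t_c}\ge c\ln^2N$. In particular $t_c\gg N/d$.

*Step 2: escape soon after $t_c$.* Let $t_1=(1+\delta)t_c$, so that $\Pi_{t_1}\ge N^{\zeta+\zeta\delta/3}$. We claim that, up to an event of vanishing probability, $\tau>t_1$ implies

$$|\mu U_{t_1}+Y_{t_1}+\Delta_{t_1}|\ge N^{1-\zeta-\varepsilon/4}. \tag{8}$$

By (6) this would give $|S_{t_1}|>N$, which is impossible. So the claim implies $\tau\le t_1$ w.h.p.

Under (II), Lemma 3(a) gives $U_t\ge cN/(d\sqrt n)$ for all $t\ge N/d$. Hence $\mu U_t$ dominates the other two terms of (6). This proves (8), and also shows that $S_\tau$ has the sign of $\mu$.

Under (I), continue $Y$ after $\tau$ using independent fair coins. Before $\tau$ the mean decision is $o(1)$ by (7). The conditional variances of the increments of $Y$ therefore add up to $(1+o(1))\Sigma^2$, where

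$$\Sigma^2=\sum_{i\le t_1}\Pi_i^{-2}\ge cN/d .$$

A martingale whose increments are uniformly $o(1)$, and whose conditional variances add up to $1+o(1)$, is asymptotically standard normal [15, Ch. 3]. This applies to $Y_{t_1}/\Sigma$. Hence $Y_{t_1}$ falls in any prescribed interval of length $o(\Sigma)$ with probability $o(1)$. Since $\mu U_{t_1}$ is deterministic and $|\Delta_{t_1}|\le N^{1/2-\varepsilon/2+o(1)}$, (8) follows.

*Step 3: saturation.* Suppose $S_\tau>0$, the other case being symmetric. Consider a time $t\ge t_c/2$ with $S_t\ge N^{1-\varepsilon}/2$.

Replacing the $K^{\rm out}$ opinions by coins changes the mean decision by at most $\eta$. The mean is then $\mathbb E\,q_K(K^+)$, where the number $K^+$ of informative opinions is Poisson with mean $y=dS_t/N$. We have $K\le2\lambda_t\le n$ except with probability $e^{-c\ln^2N}$. On that event, Lemma 2 gives $q_K(K^+)\ge c(1-e^{-K^+/s})$ with $s=s(\lambda_t)\ge1$. Moreover,

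$$\mathbb E(1-e^{-K^+/s})\ge1-e^{-y/2s},\qquad \frac ys\ge c\,G(\lambda_t)\frac{S_t}{t}\ge c\,\frac{S_t}{t}\ln N,$$

where we used (5). The two error terms are $o(N^{-\varepsilon})$, so

$$\mathbb E[b_{t+1}\mid\text{past}]\ge c_1\min\Big(1,\frac{S_t}{t}\ln N\Big), \tag{9}$$

with $c_1$ independent of $\varepsilon$ and $\delta$. If $S_t/t$ is bounded below by a positive constant, then $y/s\to\infty$, and Lemma 2 shows that the mean decision is $1-o(1)$.

By the Azuma–Hoeffding inequality, w.h.p. the increment of $S$ over every time interval differs from the sum of the conditional means by at most $2\sqrt N\ln N$. This is negligible compared with $N^{1-\varepsilon}$. The growth of $S$ after $\tau$ then has three phases.

1. By (9), $S$ doubles within every $Ct_c/\ln N$ steps until it reaches $t_c/\ln N$. At most $\varepsilon\log_2N$ doublings are needed, and they take at most $\delta t_c$ steps by our choice of $\varepsilon$.
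2. Then $S$ grows at rate at least $c_1/4$. Hence $S_t/t\ge c_1\delta/10$ at time $t_2=(1+3\delta)t_c$.
3. After $t_2$ the mean decision is $1-o(1)$, which keeps $S_t/t$ bounded below.

Therefore $S_T\ge T-t_2-o(N)$. Letting $\delta\to0$ completes the proof. ∎

*Proof of Theorem 1.* The boards other than the centre form a stage with $\mu=1$ and $K^{\rm out}$ Poisson of mean $d/N$. Case (I) gives the formula for $|M|$.

The running sum of all decisions is a Markov chain whose transitions are invariant under a change of sign. With probability $1-O(dN^{-1/3})$, the first $N^{1/3}$ boards share no director. Their sum is then $1$ plus a simple random walk, so its law is within $o(1)$ in total variation of the law of its negative. Hence $\mathbb EM\to0$. ∎

## 4 Schedule 2: the influence of the centre

We now take the radial schedule of [1]. Let $L_j$ be the set of boards at distance $j$ from the centre. The layers meet in turn, and within a layer boards meet in the order of their labels. Write $N_j=|L_j|$, and let $m_j$ be the mean decision in $L_j$.

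A board with a single earlier interlock has correlation $\theta=g_1(1)$ with the board it inherits from. Define

$$\Lambda=\frac{2a^2d}{\pi\nu n},\qquad \zeta=\text{the point of }[0,\tfrac12]\text{ nearest to }\ \frac12\Big(1-\frac{\ln\Lambda}{\ln d}\Big). \tag{10}$$

If $\zeta$ stays away from zero, Lemma 2 gives $\theta\to0$ and $d\theta^2\sim\Lambda$. So $\Lambda$ is the Kesten–Stigum parameter of the network.

The radial schedule splits into stages. Given the previous layers, $N_j$ is binomial. Let $j^*$ be the first layer with $dN_j/N\ge2\ln N$, and $j_0$ the first with $N_j\ge N^{1/4}$. Since $d\gg\ln N$, Chernoff's bound shows that w.h.p., uniformly in $j<j^*$,

$$N_j\sim dN_{j-1},\qquad \sum_{j<j^*}N_j=o(N),\qquad N_{j^*-1}\ge N/d^2,\qquad j_0\asymp j^*\asymp\frac{\ln N}{\ln\ln N}.$$

We condition on layers $L_0,\dots,L_{j^*}$ with these properties. The interlocks not forced to vanish remain independent Poisson variables, except that each board of $L_j$ must have at least one in $L_{j-1}$. This has two consequences.

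- Each layer $1\le j<j^*$ is a stage with $\mu=m_{j-1}$. Its $K^{\rm out}$ is Poisson with mean $dN_{j-1}/N$, conditioned to be positive.
- With probability at least $1-1/N$, every remaining board is adjacent to $L_{j^*}$. Up to this event, $L_{j^*}$ and the remaining boards form one *final stage* of length $N-o(N)$, with $\mu=m_{j^*-1}$. In it, $K^{\rm out}$ is as above for the boards of $L_{j^*}$ and zero afterwards.

## 5 Results

**Theorem 2 (radial schedule).** *Assume (1).*

*(a) If $\liminf\zeta>0$, then with $D=D(\zeta\ln N)$,*

$$|M|=\Big(1-\frac Dd\Big)_++o_P(1),$$

$$P^+=\frac12+\frac12\Big(1-\frac Dd\Big)_+\operatorname{erf}\sqrt{\frac{(\Lambda-1)_+}{2}}+o(1).$$

*(b) If $\zeta\to0$ and $\liminf d/\ln^2N>0$, then $M\to1$ in probability.*

Part (b) covers Model 2 with $\alpha>0$ fixed. In Model 1 we have $\Lambda=2d/(\pi\nu n)<1$ and $\zeta=\frac12$, so the radial schedule gives the same limits as the random one.

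*Proof.* Passing to a subsequence, we assume that $\zeta$ converges and that $\Lambda$ converges in $[0,\infty]$. We use the same letters for the limits. By (5), replacing a positive-limit $\zeta$ by its limit changes $D$ by a factor $1+o(1)$.

*Step 1: the first layers.* The expected number of boards in $L_1,\dots,L_{j_0}$ that inherit more than one opinion is at most $N^{-1/2+o(1)}$. We may therefore suppose that each inherits exactly one, from a uniformly chosen board of the previous layer. Given $m_{j-1}$, the decisions in $L_j$ are then independent with mean $\theta m_{j-1}$. So $X_j=\sqrt{N_j}\,m_j$ obeys

$$X_j=\sqrt{\Lambda_j}\,X_{j-1}+\xi_j,\qquad X_0=1,\qquad \Lambda_j=\theta^2N_j/N_{j-1}\sim d\theta^2. \tag{11}$$

The $\xi_j$ are martingale differences of variance at most $1$. In case (a) we have $\theta\to0$, and the conditional law of $\xi_j$ tends to the standard normal law. Put

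$$W=\frac{m_{j_0}}{\theta^{j_0}}=1+\sum_{i=1}^{j_0}\frac{\xi_i}{\sqrt{\Lambda_1\cdots\Lambda_i}} .$$

If $\Lambda>1$, the variances of the terms decay geometrically. Hence $W$ converges in law to a normal variable with mean $1$ and variance $1/(\Lambda-1)$, which is the constant $1$ when $\Lambda=\infty$. In particular,

$$\mathbb E\operatorname{sign}W\to\operatorname{erf}\sqrt{(\Lambda-1)/2}. \tag{12}$$

If $\Lambda\le1$, then (11) gives $\mathbb EX_{j_0}^2\le N^{o(1)}$, so $|X_{j_0}|\le N^{o(1)}$ w.h.p.

*Step 2: the intermediate layers.* Let $j_0<j<j^*$ and $Q=\exp(\ln^{2/3}N)$. Suppose that $|m_{j-1}|\le N^{-2\varepsilon}$ for a fixed $\varepsilon\in(0,\frac14)$.

Apply Lemma 3 with $T=N_j$. Here $\mathbb EK^{\rm out}\le2$ and $\Pi_T\le\exp(C\sqrt{\ln N})$, so (6) shows that $\tau$ is not reached. Dividing (6) by $T$ gives

$$m_j=\theta_jm_{j-1}+e_j,\qquad|e_j|\le QN_j^{-1/2},\qquad\theta_j=\Pi_TU_T/T+O(N^{-\varepsilon/3}).$$

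The ratio $\Pi_TU_T/T$ lies between $\min u_t$ and $\Pi_T\max u_t$, so $1/Q\le\theta_j\le Q$.

If $dN_j/N\le\theta/\ln N$, more is true. In that case $\mathbb E[K;K\ge2]=O(\theta/\ln N)$ and $\Pi_T=1+O(1/\ln N)$, which gives $\theta_j=\theta(1+O(1/\ln N))$. This condition fails for only $O(1)$ layers, because $1/\theta\le C\sqrt n$ is at most a power of $\ln N$.

Iterating, w.h.p.

$$m_j=Q^{O(1)}\theta^{j}\Big(W+\sum_{i=j_0+1}^{j}\frac{O(Q^C)}{\sqrt{\Lambda_1\cdots\Lambda_i}}\Big), \tag{13}$$

where $Q^{O(1)}$ denotes a factor between $Q^{-C}$ and $Q^C$, and $\Lambda_i$ is defined as in (11). The formula is valid as long as the smallness assumption holds. In Steps 3 and 4 we take $\varepsilon=\zeta/10$. The bounds obtained there give $|m_j|\le N^{-\zeta/4+o(1)}$ for $j\ge j_0$, so the assumption holds by induction on $j$.

*Step 3: case (a) with $\Lambda>1$.* The sum in (13) is $o(1)$, since $j_0\gg\ln Q$. So $m_j$ has the sign of $W$, and

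$$|m_j|=Q^{O(1)}\theta^j=N^{o(1)}N_j^{-\zeta}.$$

For the final stage this gives $|\mu|=N^{-\zeta+o(1)}$. Also

$$|\mu|\sqrt N\ge Q^{-C}\sqrt{\Lambda_1\cdots\Lambda_{j^*-1}}\ge e^{c\ln N/\ln\ln N}.$$

Case (II) of Proposition 1 applies, and yields $M=\operatorname{sign}(W)(1-D/d)_++o_P(1)$. With (12), this proves both formulas.

*Step 4: case (a) with $\Lambda\le1$.* Now $\zeta=\frac12$, and every product of consecutive $\Lambda_i$ is at most $N^{o(1)}$. So (13) gives $|m_j|\le N^{o(1)}N_j^{-1/2}$. Case (I) of Proposition 1 yields the formula for $|M|$.

To find $P^+$, fix $j$. By (11), $X_j$ converges in law to a normal variable with mean $\Lambda^{j/2}$ and variance $1+\Lambda+\dots+\Lambda^{j-1}$. The ratio of the mean to the standard deviation is at most $j^{-1/2}$.

Given $X_j$, the expected mean decision of the final stage is an odd, nondecreasing function of $X_j$, bounded by $1$. Its expectation is therefore bounded in absolute value by the largest difference between the distribution functions of $X_j$ and $-X_j$. This gives $\limsup|\mathbb EM|\le j^{-1/2}$. Since $j$ is arbitrary, $P^+\to\frac12$.

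*Step 5: case (b).* Here $\sqrt n/a\le d^{o(1)}$ and $\theta=d^{-o(1)}$. Hence $W\to1$ and $m_{j_0}=N^{-o(1)}$.

Fix $\zeta'\in(0,\frac18)$. Switch some decisions of $L_{j_0}$ from $+1$ to $-1$, so that $m_{j_0}\sim N^{-\zeta'}$. By monotonicity this can only lower $M$. In Step 2, with $\varepsilon=\zeta'/3$, the errors $e_j$ are at most $N^{-1/8+o(1)}$, so $\mu=N^{-\zeta'+o(1)}$ is positive. Case (II) gives

$$M\ge1-D(\zeta'\ln N)/d-o_P(1).$$

Finally $D(\zeta'\ln N)\le d^{o(1)}\ln N+\zeta'^2\ln^2N$, and we let $\zeta'\to0$. ∎

## 6 The following months

Suppose that either schedule is repeated every month.

**Proposition 2.** *Assume (1).*

*(a) If $\alpha d\le\kappa/(12\beta)$, then w.h.p. no board changes its decision during the first $e^{\kappa n/100}$ months.*

*(b) Suppose $\alpha d/\ln n\to\infty$, and fix $\varepsilon>0$. On the event that the first month ends with $|M|\ge\varepsilon$, w.h.p. all but $o(N)$ boards adopt the majority decision in the second month.*

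*Proof.* (a) W.h.p. each board has at most $1.2d\le0.4n$ shared directors. A board that last decided $+1$ therefore starts with $S^0\ge n/5$ and $|\phi|\le\kappa/10$. By Lemma 1, (4) and $\mathbb E_0e^{\phi V}\ge1$, it reverses with probability at most

$$\sum_{v\le-n/5}p(v)e^{\kappa|v|/10}\le C\sqrt n\,e^{-\kappa n/50}.$$

Since $n\gg\ln N$, a union bound over boards and months finishes the proof.

(b) Suppose $M\ge\varepsilon$, the other case being symmetric. A board with $H\ge\varepsilon d/4$ has a director who starts at $+1$, and has $\phi\gg\ln n$. In (3), the weight of $v-2$ is at most $ne^{2\beta-2\phi}$ times that of $v$. So with probability $1-o(1)$ we have $V=n-1$ and the board decides $+1$. W.h.p. only $o(N)$ such boards fail to do so.

By Chernoff's bound and a union bound over $4^N$ pairs of sets, w.h.p.

$$\sum_{k\in\mathcal A,\ l\in\mathcal C}J_{kl}\le d|\mathcal A||\mathcal C|/N+o(dN)\qquad\text{for all sets of boards }\mathcal A,\mathcal C. \tag{14}$$

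Let $\mathcal B$ be the minority after the first month. Suppose that at least $\delta N$ boards decide $-1$ in the second month, with $\delta\le\varepsilon/8$ fixed, and let $\mathcal A$ consist of the first $\delta N$ of them. All but $o(N)$ of these had $H<\varepsilon d/4$. Each such board has at least $(\frac12-\frac\varepsilon8-o(1))d$ interlocks with $\mathcal C=\mathcal A\cup\mathcal B$. Since $|\mathcal C|\le(\frac12-\frac{3\varepsilon}8)N$, this contradicts (14). ∎

Thus in Model 1, and with weak information, Theorems 1 and 2 describe a lasting outcome. With fixed $\alpha>0$ and a random schedule, any degree $d\ge(1+\varepsilon)\frac\pi{32}\ln^2N$ allowed by (1) gives near unanimity in two months.

## 7 Discussion and Conclusions

We have separated two questions that the observable $P^+$ combines.

- **A majority forms when $d>D$.** Information lowers this threshold, from order $\sqrt n\ln N$ to $(\pi/32)\ln^2N$ under a random schedule. The radial schedule changes it, to leading order, only when $\Lambda$ is at least a positive power of $d$.
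- **The centre biases that majority when the schedule is radial and $\Lambda>1$**, that is, when
$$1+\nu n\alpha>\sqrt{\frac{\pi\nu n}{2d}} .$$
Model 1 cannot meet this condition, because a board cannot have more shared directors than seats.

This proves a precise form of the contrast observed in [1]. It also shows that two conclusions drawn there do not extend to large networks. Take $n=\ln^4N$ and $d=n/3$. Model 1 with a random schedule then gives $|M|\to1$, although interlocked boards typically share only a fraction $1/n$ of their directors. This avalanche needs neither information nor a radial schedule. It leaves $P^+$ at $\frac12$, so it cannot be detected by averaging over runs.

The larger network of [1] has $n=12$ and $d=9$. With $\beta=4$, formula (10) gives $\Lambda\approx0.36$ at $\alpha=0$ and $\Lambda\approx2.4$ at $\alpha=0.1$. The critical value $1$ lies between the setting in which the authors saw no avalanche and the one in which they saw one. This is only an indication, since that network lies outside the regime (1).

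Lemma 1 is exact for every board size and every network. The theorems are asymptotic, and they do not cover boards of bounded size, broad degree distributions, lobbies, or directors with more than two appointments. It also remains open whether, with strong information and $d<D$, a majority can build up over many months.
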